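# Depth-zero Langlands–Shahidi gamma factors, Gauss sums, and a logarithmic converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye proved that Rankin–Selberg gamma factors of level zero supercuspidal representations of $GL_n\times GL_m$ equal their finite-field counterparts. We extend this comparison to every split reductive group, every generic representation of depth zero, and every Langlands–Shahidi gamma factor. There is no condition on the residue characteristic. We also evaluate all the finite factors as products of Gauss sums. As an application, we lower the rank of the twists in the level zero converse theorem for $GL_n$ from $\lfloor n/2\rfloor$ to $\lfloor 2\log_q(n-1)\rfloor+1$. For generic representations of $GL_n(\mathbb F_q)$, the logarithmic order is optimal.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p$ and residue field $k=\mathbb F_q$. Write $k_d=\mathbb F_{q^d}$. Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathfrak o$, and regard it also as a character of $k$.

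### Previous results

Let $\pi,\pi'$ be level zero supercuspidal representations of $GL_n(F)$ and $GL_m(F)$, built from cuspidal representations $\sigma,\sigma'$ over $k$. Ye [Y] proved that
$$\gamma(s,\pi\times\pi',\psi)=\gamma(\sigma\times\sigma',\psi)\qquad\text{if }\sigma'\not\cong\sigma^\vee,$$
and computed the remaining case. Nien and Zhang [NZ] also treated $n>m$. Later work has proceeded family by family.

- Ye and Zelingher [YZ2] wrote these factors as products of Gauss sums. The finite theory was extended to generic pairs in [SZ, Z].
- For level zero supercuspidals of $GL_n$, the exterior square and some related factors are treated in [YZ1, J].
- Girsch and Zelingher [GZ] treat doubling factors for classical groups times $GL_1$, for certain depth-zero supercuspidals.
- When a local Langlands correspondence is known to preserve the factor in question, as in [CST], one can compute on the Galois side.

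For general finite reductive groups, Cass, Gu and Zelingher [CGZ] recently computed special values of Bessel functions, for principal series only.

As for converse theorems, twists up to rank $\lfloor n/2\rfloor$ determine generic representations of $GL_n(k)$ with a given central character [N, SZ]. The same holds for level zero supercuspidals of $GL_n(F)$ [Y]. Twists of rank one suffice if $n<\frac{q-1}{2\sqrt q}+1$ (Yun's appendix to [NZ]), and for cuspidal representations if $q$ is prime and $n\le5$ [NZ]. For supercuspidals of arbitrary depth, the bound $\lfloor n/2\rfloor$ is sharp when $p>n$ [A].

### New results

Let $M$ be a split connected reductive group over $\mathfrak o$ with a pinning. "Generic" refers to the Whittaker datum defined by the pinning and $\psi$. This loses no generality, since every Whittaker datum of $M(F)$ comes from some pinning. Put $K_M^+=\ker(M(\mathfrak o)\to M(k))$.

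Let $r$ be a *Langlands–Shahidi representation* of the dual group $\widehat M$, as recalled in §2. Examples are the tensor product for $GL_n\times GL_m$, the symmetric and exterior squares, and the tensor product for $GL_m$ times a split classical group. All cases arising from split exceptional groups are included. Shahidi's definition of $\gamma(s,\pi,r,\psi)$ through intertwining operators also makes sense over $k$, where it gives numbers $\gamma(\sigma,r,\psi)$.

**Theorem A.** *Let $\pi$ be any irreducible generic depth-zero representation of $M(F)$. Then $\pi^{K_M^+}$ contains an irreducible representation $\sigma$ of $M(k)$ on which the Whittaker functional is nonzero. For any such $\sigma$ and any Langlands–Shahidi representation $r$,*
$$\lim_{\operatorname{Re}s\to-\infty}\gamma(s,\pi,r,\psi)=\gamma(\sigma,r,\psi).$$
*More precisely, if $L(s,\pi,r)^{-1}=\prod_{j=1}^e(1-a_jq^{-s})$ with all $a_j\neq0$, then*
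$$\gamma(s,\pi,r,\psi)=\gamma(\sigma,r,\psi)\,L(1-s,\pi,r^\vee)\prod_{j=1}^e(1-a_j^{-1}q^{s}).$$

For a character $\xi$ of $k_d^\times$, put
$$\mathfrak g(\xi)=-\sum_{x\in k_d^\times}\xi^{-1}(x)\,\psi(\operatorname{Tr}x),\qquad\text{so that }\mathfrak g(1)=1.$$
Let $S\subset M_k$ be a maximal torus and $\theta$ a character of $S(k)$. Frobenius permutes the weights of $r$, viewed as cocharacters of $S_{\bar k}$. For an orbit $O$ of size $d$, choose $\mu_O\in O$ and define a character of $k_d^\times$ by $\theta_O=\theta\circ N_{k_d/k}\circ\mu_O$.

**Theorem B.** *Let $\sigma$ be any irreducible generic representation of $M(k)$. Choose $(S,\theta)$ such that $\sigma$ occurs in the Deligne–Lusztig character $R_S^\theta$. Then*
$$\gamma(\sigma,r,\psi)=(-q^{-1/2})^{\dim r}\prod_O\mathfrak g(\theta_O).$$

Up to normalisation, the right side is the $\gamma$-function of Braverman and Kazhdan [BK]. The proofs use no local Langlands correspondence.

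**Corollary.** *In Theorem A, suppose $\pi$ is unitary and supercuspidal. Then $e=\sum_{O:\,\theta_O=1}|O|$. The identity $\gamma(s,\pi,r,\psi)=\gamma(\sigma,r,\psi)$ holds for all $s$ if and only if no $\theta_O$ is trivial.*

For $GL_n\times GL_m$ and the tensor product, these factors are the Rankin–Selberg factors [S1, SZ], and we write them as $\gamma(s,\pi\times\pi',\psi)$ and $\gamma(\sigma\times\sigma',\psi)$. The condition in the corollary then reads $\sigma'\not\cong\sigma^\vee$, which recovers Ye's theorem. (His normalisation differs from the standard one by a sign and a power of $q$, on both sides.)

**Theorem C.**

1. *Suppose $q^m>(n-1)^2$. An irreducible generic representation $\sigma$ of $GL_n(k)$ is determined by the numbers $\gamma(\sigma\times\tau,\psi)$, where $\tau$ runs over the cuspidal representations of $GL_d(k)$ with $d\mid m$.*
2. *Suppose $q^m>(n-1)^2$. Among level zero supercuspidal representations of $GL_n(F)$, each $\pi$ is determined by its central character and the factors $\gamma(s,\pi\times\tau,\psi)$, where $\tau$ runs over the level zero supercuspidals of $GL_d(F)$ with $d\mid m$.*
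3. *Suppose $m\ge2$ and $n\ge4p(2q)^m$. There are two non-isomorphic irreducible generic representations of $GL_n(k)$ with the same central character and the same gamma factors for all twists of rank at most $m$.*

Thus, for fixed $q$, the rank needed for generic representations has exact order $\log n$. We do not claim a lower bound for cuspidal representations. Already for $m=1$, part 1 improves Yun's condition, which is roughly $q>4(n-1)^2$.

## 2. Local coefficients and gamma factors

Let $G$ be a split reductive group over $\mathfrak o$, with pinning $(B=TU,\{x_\alpha\})$ and Weyl group $W$. Let $\kappa:U\to\mathbb G_a$ be the sum of the simple root coordinates, and write $\psi(u)=\psi(\kappa(u))$.

For a simple root $\alpha$, let $\dot s_\alpha$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the corresponding map $SL_2\to G$. Define $\dot y$ for $y\in W$ by reduced expressions. These lifts multiply when lengths add. By [Sp, §9.3],
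$$\dot y\,x_\alpha(c)\,\dot y^{-1}=x_{y\alpha}(c)\quad\text{whenever $\alpha$ and $y\alpha$ are both simple.}\tag{1}$$

Let $P=MN$ be a standard parabolic subgroup, with opposite radical $\bar N$. Put $\nu=\dim N$ and $B_M=B\cap M=TU_M$. Let $w_G$ and $w_M$ be the longest elements of the two Weyl groups. Set
$$w=w_Mw_G,\qquad w'=w^{-1},\qquad z=\dot w\dot w'.$$
Let $P'=M'N'$ be the standard parabolic subgroup with Levi $M'=w^{-1}Mw$. Then $\dot wN'\dot w^{-1}=\bar N$. By (1), $\dot w$ carries the pinning of $M'$ to that of $M$, and $z\in T(\mathfrak o)$ is central in $M$.

Let $\pi$ be an irreducible generic representation of $M(F)$, with Whittaker functional $\lambda$. For $f$ in the normalised induction $\operatorname{Ind}_P^G\pi$, and $f'$ in the induction from $P'$ of $\pi\circ\operatorname{Ad}\dot w$, put
$$Af(g)=\int_{N'}f(\dot wug)\,du,$$
$$\Lambda f=\int_{N'}\lambda(f(\dot wu))\psi^{-1}(u)\,du,\qquad \Lambda'f'=\int_{N}\lambda(f'(\dot w'u))\psi^{-1}(u)\,du.$$
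The integrals are understood by analytic continuation in unramified twists. Each root group carries the self-dual measure, so $N(\mathfrak o)$ and $N'(\mathfrak o)$ have volume $q^{\nu/2}$. Define the scalar $D_G(\pi)$ by
$$\Lambda'\circ A=D_G(\pi)\,\Lambda.$$
It is the inverse of Shahidi's local coefficient. For an irreducible generic representation $\sigma$ of $M(k)$, define $D_G(\sigma)$ by the same formulas, using $q^{-\nu/2}$ times counting measure.

Now let $P$ be maximal. Let $\chi$ be the multiple of the sum of the roots in $N$ such that $\langle\chi,\alpha^\vee\rangle=1$ for the simple root $\alpha$ in $N$. Put $D_G(s,\pi)=D_G(\pi\otimes|\chi|^s)$.

For $i\ge1$, let $r_i$ be the representation of $\widehat M$ on the sum of the root spaces of $\operatorname{Lie}\widehat G$ attached to the coroots $\mu$ with $\langle\chi,\mu\rangle=-i$. The nonzero $r_i$, for all choices of $(G,P)$, are the Langlands–Shahidi representations. Passing to the opposite parabolic shows that this class is closed under duality.

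We use the following facts from Shahidi's theory [S2, Theorem 3.5 and §7; S3, Chapter 8].

**(S1)** There are rational functions $\gamma(s,\pi,r,\psi)$ of $q^{-s}$ such that
$$D_G(s,\pi)=\prod_{i\geq1}\gamma(1-is,\pi,r_i,\psi).$$
They depend on $(M,\pi,r)$ and not on the ambient group $G$, since the properties that characterise them do not involve $G$.

**(S2)** One has $\gamma(s,\pi,r,\psi)=\varepsilon(s,\pi,r,\psi)L(1-s,\pi,r^\vee)/L(s,\pi,r)$. Here $\varepsilon$ is a monomial in $q^{-s}$, and $L(s,\pi,r)^{-1}$ is a polynomial in $q^{-s}$ with constant term $1$.

**(S3)** If $\pi$ is unitary and supercuspidal, then $|\varepsilon(\tfrac12,\pi,r,\psi)|=1$. The inverse roots $a_j$ of $L(s,\pi,r)^{-1}$ have absolute value $1$, and those of $L(s,\pi,r^\vee)^{-1}$ are the $\bar a_j$.

The formula in (S1) is Shahidi's identity $D_G^{-1}=\prod_i\gamma(is,\pi,r_i^\vee,\psi^{-1})$ combined with the local functional equation. As a check on conventions, for $SL_2$ it is Tate's identity
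$$\int_{\mathfrak o}\pi(\alpha^\vee(x))\,|x|^{s-1}\psi(x)\,dx=\gamma(1-s,(\pi\circ\alpha^\vee)^{-1},\psi).$$

When $r_i\ne0$, the coroots $\mu$ with $\langle\chi,\mu\rangle\in i\mathbb Z$ form a closed subsystem. They are the coroots of a split group $G_i$ with maximal torus $T$. This group has $M$ as a maximal standard Levi subgroup, and we extend the pinning of $M$ to it. Its normalised character is $\chi/i$, and its representations are $r_i,r_{2i},\dots$. Hence
$$D_{G_i}(s,\pi)=\prod_{j\ge1}\gamma(1-js,\pi,r_{ij},\psi).\tag{2}$$
We define the finite gamma factors by the same descending recursion:
$$D_{G_i}(\sigma)=\prod_{j\ge1}\gamma(\sigma,r_{ij},\psi).\tag{3}$$
Factors attached to the zero representation are $1$. Proposition 3 below shows that the left side of (3) is nonzero, so the recursion is well defined.

## 3. Reduction to the residue field

Let $\pi$ be irreducible, generic and of depth zero. The first lemma is known for supercuspidal $\pi$; compare [DR, §6].

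**Lemma 1.** *The functional $\lambda$ is nonzero on $\pi^{K_M^+}$.*

*Proof.* For a point $y$ of the building of $M$, let $M_y^+$ be the pro-unipotent radical of its parahoric subgroup. For $y$ in the apartment $X_*(T)\otimes\mathbb R$, this group is generated by $\ker(T(\mathfrak o)\to T(k))$ and the elements $x_\beta(c)$ with $\operatorname{val}(c)+\beta(y)>0$. In particular $M_0^+=K_M^+$.

Call $y$ *good* if $\lambda$ is nonzero on $\pi^{M_y^+}$. As $y$ varies these spaces span $\pi$, so a good point exists. The $U_M(F)$-translates of the apartment cover the building, so some good point $y_0$ lies in the apartment. Then $\psi$ is trivial on $U_M(F)\cap M_{y_0}^+$. This forces $\alpha(y_0)\le0$ for every simple root $\alpha$ of $M$.

The set of good points is closed, because $M_y^+\subset M_{y'}^+$ for $y'$ near $y$. Let $t\in[0,1]$ be minimal such that $y=ty_0$ is good. Suppose $t>0$, and put $y'=(1-\epsilon)y$ with $\epsilon>0$ small.

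The group $M_{y'}^+$ is generated by $M_y^+$ and the elements $x_\beta(c)$ with $\operatorname{val}(c)=-\beta(y)>0$. For these elements $\beta$ is positive and $c\in\mathfrak p$. So they lie in $U_M(F)\cap\ker\psi$, and they also normalise $M_y^+$. Therefore the restriction of $\lambda$ to $\pi^{M_y^+}$ is $M_{y'}^+$-invariant. Averaging over $M_{y'}^+$ shows that $y'$ is good, a contradiction. Hence $t=0$. ∎

Choose an irreducible $\sigma\subset\pi^{K_M^+}$ on which $\lambda$ is nonzero. It is generic. Let $v\in\sigma$ be its $(U_M(k),\psi)$-eigenvector with $\lambda(v)=1$. Define $\bar f\in\operatorname{Ind}_{P(k)}^{G(k)}\sigma$, supported on the open cell, by
$$\bar f(nm\dot wb)=\psi(b)\,\sigma(m)v\qquad(n\in N(k),\ m\in M(k),\ b\in U(k)).$$
This is well defined by (1).

**Proposition 2.** *We have*
$$D_G(\sigma)=q^{-\nu/2}\sum_{\bar n\in\bar N(k)}\lambda(\bar f(\bar nz)),\tag{4}$$
*and this formula holds for every irreducible generic $\sigma$. If $P$ is maximal, then $D_G(s,\pi)\to D_G(\sigma)$ as $\operatorname{Re}s\to+\infty$.*

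*Proof.* Any $(U(k),\psi)$-eigenvector $f'$ in a representation parabolically induced from $P'(k)$ is supported on the open cell $P'\dot w'N$. Indeed, if $\dot y$ lies outside that cell, then $y\alpha$ is a root of $N'$ for some simple $\alpha$. Then $f'(\dot y)=f'(\dot yx_\alpha(c))=\psi(c)f'(\dot y)$ for all $c\in k$, so $f'(\dot y)=0$.

It follows that $\Lambda\bar f=q^{\nu/2}$ and $\Lambda'A\bar f=q^{\nu/2}\lambda(A\bar f(\dot w'))$. This gives (4).

Let $f_s\in\operatorname{Ind}_P^G(\pi\otimes|\chi|^s)$ be the section whose restriction to $G(\mathfrak o)$ is the inflation of $\bar f$. An $\mathfrak o$-point whose reduction lies in an open cell lies in that cell. So $f_s$ is supported on $P(F)\dot wN'(\mathfrak o)$, and $\Lambda f_s=q^{\nu/2}$.

The function $Af_s$ is $K_G^+$-invariant and is a $(U(\mathfrak o),\psi)$-eigenvector. By the first paragraph, it is supported on $P'(F)\dot w'N(\mathfrak o)$. Thus $D_G(s,\pi)=\lambda(Af_s(\dot w'))$.

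The vector $Af_s(\dot w')$ lies in $\pi^{K_M^+}$. We may therefore replace $\lambda$ by its average $\lambda^+$ over $K_M^+$, which is a smooth functional. For $\operatorname{Re}s\gg0$ we get the absolutely convergent integral
$$D_G(s,\pi)=\int_{\bar N(F)}|\chi(m(\bar n))|^{s}\,\lambda^+(f_0(\bar nz))\,d\bar n,\tag{5}$$
where $\bar n=n\,m(\bar n)\,h$ is an Iwasawa decomposition, with $h\in G(\mathfrak o)$.

We claim that $|\chi(m(\bar n))|\le1$, with equality exactly on $\bar N(\mathfrak o)$. Let $v_N$ generate the line $\bigwedge^\nu\operatorname{Lie}N$ in the lattice $\bigwedge^\nu\operatorname{Lie}G$. The group $P$ acts on $v_N$ through a positive multiple $\chi_1$ of $\chi$. In a basis of weight vectors, the $v_N$-coordinate of $gv_N$ equals $1$ on $\bar N$. By the Bruhat decomposition, over any field it is nonzero exactly on $\bar NP$. Hence
$$|\chi_1(m(\bar n))|^{-1}=\|\bar n^{-1}v_N\|\ge1.$$
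If equality holds, the $v_N$-coordinate of $h^{-1}v_N$ is a unit. Then $h^{-1}\in\bar N(\mathfrak o)P(\mathfrak o)$, and so $\bar n\in\bar N(\mathfrak o)$. This proves the claim.

By dominated convergence, (5) tends to the integral over $\bar N(\mathfrak o)$. That integral is (4). ∎

## 4. The finite local coefficient

In this section all groups are over $k$, and $P$ is any standard parabolic subgroup.

**Proposition 3.** *Suppose the irreducible generic representation $\sigma$ occurs in $R_S^\theta$. Then*
$$D_G(\sigma)=(-q^{-1/2})^\nu\prod_O\mathfrak g(\theta_O),$$
*where $O$ runs over the Frobenius orbits on $\{-\beta^\vee:\beta\text{ a root of $S$ in }N\}$.*

We will write both sides as Mellin transforms of complexes on $S$. Over $\bar k$ all maximal tori are conjugate, so it suffices to compare the complexes for $S=T$. The Steinberg representation then fixes the remaining constant.

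Fix a prime $\ell\ne p$ and an isomorphism $\bar{\mathbb Q}_\ell\cong\mathbb C$. For a regular function $a$, let $\mathcal L(a)$ be the Artin–Schreier sheaf with trace function $\psi\circ a$. Let $\mathcal L_\theta$ be the Kummer sheaf with trace function $\theta$. We use the following vanishing principle.

**(V)** If $\mathbb G_a$ acts on a variety $Z$ over $\bar k$ and $a(c\cdot x)=a(x)\pm c$, then $H_c^*(Z,\mathcal L(a))=0$.

This follows from the Künneth formula, since $Z\cong a^{-1}(0)\times\mathbb G_a$.

### 4.1. A rigidity lemma

For a complex $K\in D^b_c(S,\bar{\mathbb Q}_\ell)$ on a torus $S$, put $\widehat K(\theta)=\sum_{t\in S(k)}\operatorname{tr}(\mathrm{Fr}_t\mid K)\,\theta(t)$.

**Lemma 4.** *Suppose $K_1$ and $K_2$ become isomorphic over $\bar k$. Suppose also that $H_c^*(S_{\bar k},K_2\otimes\mathcal L_\theta)$ has total dimension one for every character $\theta$ of $S(k)$. Then $\widehat K_1(\theta)/\widehat K_2(\theta)$ is independent of $\theta$.*

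*Proof.* Identify both complexes over $\bar k$ with a single complex $K$. The two Frobenius structures differ by an automorphism $\phi$ of $K$. It acts on the line $H_c^*(K\otimes\mathcal L_\theta)$ by a scalar $\zeta(\theta)$. By the trace formula, $\zeta(\theta)$ is the ratio in question.

Suppose $\zeta(\theta)\neq\zeta(1)$. The algebra $\operatorname{End}(K)$ is finite-dimensional. So some polynomial in $\phi$ is an idempotent that acts as $1$ on $H_c^*(K\otimes\mathcal L_\theta)$ and as $0$ on $H_c^*(K)$. The corresponding direct summand $K'$ has Euler characteristics $\chi_c(K'\otimes\mathcal L_\theta)=\pm1$ and $\chi_c(K')=0$.

But tensoring with a rank one local system of order prime to $p$ does not change $\chi_c$, by a theorem of Deligne [I, §2]. This is a contradiction. ∎

### 4.2. Factorisation into rank one

The next lemma is a sheaf version of the usual factorisation of intertwining operators, in the spirit of Kazhdan–Laumon and Braverman–Kazhdan. For $y\in W$, put $C_y=U\backslash U\dot yU$ and
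$$Y_y=\{(g,t,b)\in C_y\times T\times U:\ g\dot w_G=Ut\dot w_Gb\}.$$
Let $I_y=\{\beta>0:y^{-1}\beta<0\}$. Define $h_y:\mathbb G_m^{I_y}\to T$ by $h_y(\eta)=\prod_\beta\beta^\vee(\eta_\beta)$, and put $H_y=Rh_{y!}\,\mathcal L(\sum_\beta\eta_\beta)$.

**Lemma 5.** *For the projection $t:Y_y\to T$, we have $Rt_!\,\mathcal L(\kappa(b))\cong H_y$ over $k$.*

*Proof.* We use induction on the length of $y$. For $y=1$, the variety $Y_y$ is the single point with $t=b=1$.

Let $y=y_1s_\alpha$ with $y_1$ shorter than $y$. Put $\beta=y_1\alpha$, so that $I_y=I_{y_1}\sqcup\{\beta\}$. The map $(g_1,c)\mapsto g=g_1\dot s_\alpha x_\alpha(c)$ is an isomorphism $C_{y_1}\times\mathbb A^1\to C_y$.

Write $\dot w_G=\dot s_\alpha n_1$, and let $\alpha^*=-w_G\alpha$, a simple root. By (1), $x_\alpha(c)n_1=n_1x_{\alpha^*}(c)$.

*The locus $c=0$.* The element $\dot s_\alpha^2=\alpha^\vee(-1)$ commutes with $x_\alpha$. Hence $x_\alpha(c')\dot s_\alpha\dot w_G=\dot s_\alpha\dot w_Gx_{\alpha^*}(c')$. So $\mathbb G_a$ acts on this locus by
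$$(g_1,t,b)\mapsto(g_1x_\alpha(c'),\,t,\,bx_{\alpha^*}(c')).$$
By (V), applied to each fibre of $t$, this locus contributes zero.

*The locus $c\neq0$.* Put $\eta=-1/c$. A computation in $SL_2$ gives
$$\dot s_\alpha x_\alpha(c)\dot s_\alpha=x_\alpha(\eta)\,\alpha^\vee(\eta)\,\dot s_\alpha\,x_\alpha(\eta).$$
For each $\eta$, the map $g_1\mapsto g_2=\beta^\vee(\eta)^{-1}g_1x_\alpha(\eta)\alpha^\vee(\eta)$ is an automorphism of $C_{y_1}$, and
$$g\dot w_G=\beta^\vee(\eta)\,g_2\dot w_G\,x_{\alpha^*}(\eta).$$
So this locus is isomorphic to $Y_{y_1}\times\mathbb G_m$. The point $((g_2,t_2,b_2),\eta)$ has $t=\beta^\vee(\eta)t_2$ and $\kappa(b)=\kappa(b_2)+\eta$. The Künneth formula and the induction hypothesis finish the proof. ∎

### 4.3. The local coefficient as a Mellin transform

We use two results on Deligne–Lusztig characters of $M(k)$.

**(DL1)** Every irreducible representation occurs in some $R_S^\theta$. Each $R_S^\theta$ has exactly one generic constituent. Its multiplicity is $\epsilon_S=(-1)^{\dim T-\operatorname{rank}_kS}$. For $\theta=1$, this constituent is the Steinberg representation. See [DL] and [C, §2].

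For the second result, consider
$$\rho:\{(m,gB_M):g^{-1}mg\in B_M\}\longrightarrow M\times T,$$
which sends $(m,gB_M)$ to $m$ and the $T$-component of $g^{-1}mg$. This map is proper. It is small onto its image, because the Grothendieck–Springer map to $M$ is small. Over the strongly regular locus it is an isomorphism onto its image.

Consequently $E_T=R\rho_!\bar{\mathbb Q}_\ell$ is the intersection complex of the closure of
$$\{(gtg^{-1},t):g\in M,\ t\in T\text{ strongly regular}\},$$
normalised to be generically $\bar{\mathbb Q}_\ell$ in degree $0$. The same description defines a complex $E_S$ on $M\times S$ over $k$, for any maximal torus $S$. Conjugating $S$ to $T$ by an element of $M(\bar k)$ identifies $E_S$ with $E_T$ over $\bar k$. The direct image of $E_S\otimes\mathcal L_\theta$ on $M$ is Lusztig's induced complex, without the perverse shift.

**(DL2)** The trace function of this induced complex is $R_S^\theta$. That is,
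$$R_S^\theta(m)=\sum_{t\in S(k)}\operatorname{tr}(\mathrm{Fr}_{(m,t)}\mid E_S)\,\theta(t).$$
This is Lusztig's theorem [L]. The restriction on $q$ in the underlying equality of Green functions was removed by Shoji [Sh, Part II, Theorem 5.5].

The operator $|U_M(k)|^{-1}\sum_u\psi^{-1}(u)\,u$ kills every non-generic irreducible representation. On $\sigma$ it is the projection $x\mapsto\lambda(x)v$. So (DL1) gives
$$\lambda(\sigma(m)v)=\frac{\epsilon_S}{|U_M(k)|}\sum_{u\in U_M(k)}\psi^{-1}(u)\,R_S^\theta(mu).\tag{6}$$

Define
$$X=\{(\bar n,b,m)\in\bar N\times U\times M:\ \bar nz\in Nm\dot wb\},\qquad a=\kappa(b).$$
The group $U_M$ acts on $X$ on the right by
$$(\bar n,b,m)\cdot u=(\bar n,\ \dot w^{-1}u^{-1}\dot w\,b,\ mu).\tag{7}$$
This action changes $a$ by $-\kappa(u)$. It is simply transitive on each nonempty fibre of $X\to\bar N$. Hence (4) and (6) give
$$D_G(\sigma)=\frac{\epsilon_S\,q^{-\nu/2}}{|U_M(k)|}\sum_{X(k)}\psi(a)\,R_S^\theta(m).$$
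Let $\Phi_S$ be the direct image with compact support of $\mathcal L(a)\otimes(m\times\mathrm{id})^*E_S$ under $X\times S\to S$. By (DL2),
$$D_G(\sigma)=\frac{\epsilon_S\,q^{-\nu/2}}{|U_M(k)|}\,\widehat\Phi_S(\theta).\tag{8}$$

**Lemma 6.** *Let $\delta=\dim U_M$. Then $\Phi_T\cong H_w[-2\delta](-\delta)$ over $k$.*

*Proof.* By base change, $\Phi_T=Rt_!\mathcal L(a)$ for the variety
$$Y=\{(\bar n,b,m,gB_M)\in X\times M/B_M:\ g^{-1}mg\in B_M\},$$
where $t$ is the $T$-component of $g^{-1}mg$.

First fix a geometric point $gB_M$ outside the open $U_M$-orbit. Write $g=u\dot y$, with $u\in U_M$ and $y\ne w_M$ in the Weyl group of $M$. Choose a simple root $\alpha$ of $M$ with $y^{-1}\alpha>0$. The elements $ux_\alpha(c)u^{-1}$ lie in $U_M\cap gU_Mg^{-1}$. Through (7) they act on the fibre of $Y$ over $(gB_M,t)$, and they change $a$ by $-c$. By (V), only the open orbit contributes to $\Phi_T$.

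The open orbit consists of the points $u\dot w_M^{-1}B_M$, with $u\in U_M$ unique. Since $z$ is central in $M$, the group $U_M$ acts on $Y$ by
$$u\cdot(\bar n,b,m,gB_M)=(u\bar nu^{-1},\ \dot w^{-1}u\dot w\,b\,u^{-1},\ umu^{-1},\ ugB_M).$$
This action preserves $a$ and $t$. So the open part of $Y$ is $U_M\times Y^0$, where $Y^0$ is the fibre over $\dot w_M^{-1}B_M$. The factor $U_M$ produces $[-2\delta](-\delta)$.

On $Y^0$ we have $\dot w_Mm\dot w_M^{-1}\in U_Mt$. Since $\dot w_M\dot w=\dot w_G$, eliminating $m$ gives
$$Y^0\cong\{(\bar n,t,b):\ \dot w_M\bar nz\in Ut\dot w_Gb\}.$$
The identities $\dot w_G=\dot w_M\dot w=\dot w\dot w_{M'}=\dot w_{M'}\dot w'$ imply $\dot w_Mz=\dot w\dot w_G$. Moreover, $\bar n\mapsto U\dot w_M\bar n\dot w_M^{-1}\dot w$ is an isomorphism $\bar N\to C_w$. Hence $Y^0\cong Y_w$, compatibly with $t$ and $b$. Now apply Lemma 5. ∎

### 4.4. Proof of Proposition 3

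Put $\widetilde S=\prod_O\operatorname{Res}_{k_{|O|}/k}\mathbb G_m$. Define $h:\widetilde S\to S$ by
$$h(x)=\prod_ON_{k_{|O|}/k}\big(\mu_O(x_O)\big)^{-1},$$
and let $H_S=Rh_!\mathcal L(\sum_O\operatorname{Tr}x_O)$. Then
$$\widehat H_S(\theta)=\prod_O\big(-\mathfrak g(\theta_O)\big).$$
By the Künneth formula, $H_c^*(S_{\bar k},H_S\otimes\mathcal L_\theta)$ is a tensor product of $\nu$ spaces of the form $H_c^*(\mathbb G_m,\mathcal L(x)\otimes\mathcal L_\xi)$. Each of these is one-dimensional.

The set $I_w$ consists of the roots of $T$ in $N$. So conjugating $S$ to $T$ over $\bar k$ identifies $H_S$ with $H_w$, and $\Phi_S$ with $\Phi_T$. By Lemma 6, $\Phi_S\cong H_S[-2\delta]$ over $\bar k$. Lemma 4 and (8) now give
$$D_G(\sigma)=c_S\prod_O\mathfrak g(\theta_O),$$
with $c_S$ independent of $\theta$.

Take $\theta=1$. By (DL1), $c_S=D_G(\mathrm{St})$, which does not depend on $S$. For $S=T$, Lemma 6 holds over $k$, and (8) gives $c_T=(-q^{-1/2})^\nu$. ∎

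## 5. Proofs of Theorems A and B and the corollary

Theorem B follows by descending induction on $i$ from (3) and Proposition 3, applied to the groups $G_i$.

In Theorem A, the existence of $\sigma$ is Lemma 1. By Proposition 2, the left side of (2) tends to the left side of (3) as $\operatorname{Re}s\to+\infty$. All factors in (3) are nonzero. Descending induction on $i$ therefore gives
$$\gamma(1-s,\pi,r_i,\psi)\longrightarrow\gamma(\sigma,r_i,\psi),$$
which is the asserted limit.

By (S2),
$$\gamma(s,\pi,r,\psi)=\Big[\varepsilon(s,\pi,r,\psi)\prod_j(-a_jq^{-s})\Big]\,L(1-s,\pi,r^\vee)\prod_j(1-a_j^{-1}q^s).$$
The factors outside the bracket tend to $1$ as $\operatorname{Re}s\to-\infty$. So the bracket is a monomial in $q^{-s}$ with a finite nonzero limit, and must be constant:
$$\varepsilon(s,\pi,r,\psi)\prod_{j=1}^e(-a_jq^{-s})=\gamma(\sigma,r,\psi).\tag{9}$$
This proves Theorem A.

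For the corollary, take absolute values in (9) at $s=\frac12$. By (S3), the left side gives $q^{-e/2}$. We have $|\mathfrak g(\theta_O)|=q^{|O|/2}$ when $\theta_O\ne1$, and $\mathfrak g(1)=1$. So Theorem B gives $e=\sum_{\theta_O=1}|O|$.

If $e=0$, both $L$-factors equal $1$, and the gamma factor is the constant $\gamma(\sigma,r,\psi)$. If $e>0$, then by (S3) the gamma factor has a zero on the line $\operatorname{Re}s=0$, so it is not that constant. ∎

## 6. Proof of Theorem C

Let $\mathcal X=\varinjlim\operatorname{Hom}(k_d^\times,\mathbb C^\times)$, the limit being taken along norm maps. Frobenius acts by $\xi\mapsto\xi^q$. In Green's parametrisation (see [Z, §2]), the irreducible generic representations $\sigma_A$ of $GL_n(k)$ correspond bijectively to the Frobenius-stable multisets $A$ of $n$ elements of $\mathcal X$. Cuspidal representations correspond to single orbits. The central character of $\sigma_A$ is the product of the elements of $A$.

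Splitting $A$ into orbits gives an étale algebra $\mathcal E_A=\prod k_d$ of degree $n$ and a character $\theta_A$ of $\mathcal E_A^\times$. This pair is a Deligne–Lusztig datum for $\sigma_A$. Let $\mathfrak g(A)$ be the product of the Gauss sums of the components of $\theta_A$.

For a character $\eta$ of $k_m^\times$, let $[\eta]$ be the multiset $\{\eta,\eta^q,\dots,\eta^{q^{m-1}}\}$. The Hasse–Davenport lifting relation says that $\mathfrak g([\eta])=\mathfrak g(\eta)$. Write $AB$ for the multiset of pairwise products of elements of $A$ and $B$. Theorem B then reads
$$\gamma(\sigma_A\times\sigma_B,\psi)=(-q^{-1/2})^{|A||B|}\,\mathfrak g(AB),\tag{10}$$
in agreement with [YZ2, Z].

Put $\mathcal E=\mathcal E_A\otimes_kk_m$ and $\theta=\theta_A\circ N_{\mathcal E/\mathcal E_A}$. Decomposing $\mathcal E$ into fields gives
$$\mathfrak g(A[\eta])=\pm\sum_{x\in\mathcal E^\times}\theta^{-1}(x)\,\eta^{-1}(N_{\mathcal E/k_m}x)\,\psi(\operatorname{Tr}x),\tag{11}$$
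with a sign independent of $\eta$.

### Parts 1 and 2

The idea of playing orthogonality against Deligne's bound comes from Yun's appendix to [NZ]. We apply it over $k_m$, after cancelling common characters, at the singular point of a hypergeometric sheaf.

Put $Q=q^m$. Suppose $A\neq A'$, and that $\sigma_A$ and $\sigma_{A'}$ have the same gamma factors for the stated twists. Each $[\eta]$ consists of copies of one orbit whose size divides $m$. So (10) gives
$$\mathfrak g(A[\eta])=\mathfrak g(A'[\eta])\quad\text{for every character $\eta$ of }k_m^\times.\tag{12}$$
Gauss sums are nonzero, so we may cancel common orbits. Thus we may assume that $A$ and $A'$ are disjoint and have the same size $l$, with $1\le l\le n$.

We have $|\mathfrak g(A[\eta])|^2=Q^{\,l-\operatorname{mult}_A(\eta^{-1})}$. By (12), $\eta^{-1}$ has the same multiplicity in $A$ and in $A'$. By disjointness, this multiplicity is zero. Hence
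$$\mathfrak g(A[\eta])\,\overline{\mathfrak g(A'[\eta])}=Q^l\quad\text{for all }\eta.$$
Define $\mathcal E',\theta'$ from $A'$ as above. Averaging over $\eta$ and using (11), we obtain
$$\sum_{\substack{x\in\mathcal E^\times,\ x'\in\mathcal E'^\times\\ Nx=Nx'}}\theta^{-1}(x)\,\theta'(x')\,\psi(\operatorname{Tr}x-\operatorname{Tr}x')=\pm Q^l,\tag{13}$$
where the norms are taken to $k_m$.

This is the sum of the trace function of a rank one sheaf of weight zero on a torus over $k_m$. Write $A=\{\xi_i\}$ and $A'=\{\xi_i'\}$. Over $\bar k$, the torus is $\{x_1\cdots x_l=x_1'\cdots x_l'\}$, and the sheaf is
$$\mathcal L\Big(\sum_ix_i-\sum_ix_i'\Big)\otimes\bigotimes_i\mathcal L_{\xi_i^{-1}}(x_i)\otimes\bigotimes_i\mathcal L_{\xi_i'}(x_i').$$
Up to a shift, its compactly supported cohomology is the stalk at $1$ of Katz's hypergeometric complex of type $(l,l)$.

The two lists of characters are disjoint, so [K2, Theorem 8.4.2] applies. It says that this complex is a single sheaf, lisse of rank $l$ on $\mathbb G_m\setminus\{1\}$ and extended across $1$ by direct image. The local monodromy at $1$ is a tame pseudoreflection. Hence our cohomology is concentrated in degree $2l-1$ and has dimension $l-1$.

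By Deligne's theorem [D], the left side of (13) has absolute value at most $(l-1)Q^{l-1/2}$. Therefore
$$Q\le(l-1)^2\le(n-1)^2,$$
contrary to the hypothesis. This proves part 1.

For part 2, recall that a level zero supercuspidal $\pi$ built from $\sigma$ has $\pi^{K^+}\cong\sigma$. It is determined by $\sigma$ and its central character, and every cuspidal $\sigma$ arises in this way. By Theorem A, the given $p$-adic factors determine the finite factors in part 1. These determine $\sigma$. ∎

### Part 3

For a positive integer $d\equiv1\pmod p$, let $\boldsymbol\mu_d\subset\mathcal X$ be the set of the $d$ characters killed by $d$. For every character $\eta$ of $k_j^\times$, we have the Hasse–Davenport product relation
$$\mathfrak g(\boldsymbol\mu_d[\eta])=\mathfrak g(\boldsymbol\mu_d)^j\,\mathfrak g(\eta^d),\tag{14}$$
where the last Gauss sum is taken over $k_j$.

Here is a proof that does not require $d\mid q^j-1$. Up to sign, (11) expresses $\mathfrak g(\boldsymbol\mu_d[\eta])$ as the Mellin transform at $\eta^{-1}$ of a $k_j$-form of the Kloosterman sheaf with characters $\boldsymbol\mu_d$. Likewise, $-\mathfrak g(\eta^d)$ is the Mellin transform of the direct image of $\mathcal L(x)=\mathcal L(dx)$ under $x\mapsto x^d$. These two sheaves are isomorphic over $\bar k$ by [K1, 5.6.2]. By Lemma 4 the ratio is constant, and $\eta=1$ gives its value.

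The set $\boldsymbol\mu_d$ is stable under inversion, so $\overline{\mathfrak g(\boldsymbol\mu_d)}=\pm\mathfrak g(\boldsymbol\mu_d)$. Since $|\mathfrak g(\boldsymbol\mu_d)|^2=q^{d-1}$, it follows that
$$\mathfrak g(\boldsymbol\mu_d)^4=q^{2(d-1)}.\tag{15}$$

Now define integers $c_d$ by
$$\sum_dc_dx^d=x\prod_{j=1}^m\big(1-x^{p(q^j-1)}\big).$$
They have the following properties.

- If $c_d\ne0$, then $d\equiv1\pmod p$ and $d\le2pq^m$. Also $\sum_d|c_d|\le2^m$.
- Since $m\ge2$, the polynomial has a multiple zero at $1$. So $\sum_dc_d=\sum_dd\,c_d=0$.
- For each $j\le m$, the polynomial is divisible by $x^{q^j-1}-1$. So the $c_d$ sum to zero over each residue class modulo $q^j-1$.

Let $A$ be the union of $4c_d$ copies of $\boldsymbol\mu_d$ over all $d$ with $c_d>0$. Let $A'$ be the union of $4|c_d|$ copies of $\boldsymbol\mu_d$ over all $d$ with $c_d<0$. Both multisets have size
$$2\sum_dd\,|c_d|\le4p(2q)^m.$$
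They are different: for the largest $d$ with $c_d\neq0$, characters of exact order $d$ occur in only one of them. Both central characters are trivial, because the product of the elements of $\boldsymbol\mu_d$ has order at most $2$.

Let $j\le m$, and let $\eta$ be a character of $k_j^\times$. By (14) and (15),
$$\frac{\mathfrak g(A[\eta])}{\mathfrak g(A'[\eta])}=q^{2j\sum_dc_d(d-1)}\prod_d\mathfrak g(\eta^d)^{4c_d}=1,$$
since $\eta^d$ depends only on $d$ modulo $q^j-1$. By (10), $\sigma_A$ and $\sigma_{A'}$ have the same gamma factors for all twists of rank at most $m$. Adding the same number of trivial characters to $A$ and $A'$ gives examples for every $n\ge4p(2q)^m$. ∎

## References

[A] M. Adrian, *On the sharpness of the bound for the local converse theorem of $p$-adic $GL_N$, general $N$*, arXiv:2303.08656.

[BK] A. Braverman, D. Kazhdan, *$\gamma$-sheaves on reductive groups*, in Progr. Math. 210 (2003).

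[CGZ] R. Cass, M. Gu, E. Zelingher, *Kloosterman sheaves and Bessel functions for generic principal series of finite groups*, arXiv:2608.24836.

[CST] J. Cogdell, F. Shahidi, T.-L. Tsai, *Local Langlands correspondence for $GL_n$ and the exterior and symmetric square $\varepsilon$-factors*, Duke Math. J. 166 (2017).

[C] C. Curtis, *On the Gelfand–Graev representations of a reductive group over a finite field*, J. Algebra 157 (1993).

[DR] S. DeBacker, M. Reeder, *On some generic very cuspidal representations*, Compos. Math. 146 (2010).

[D] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[DL] P. Deligne, G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[GZ] J. Girsch, E. Zelingher, *On classical doubling method gamma factors for certain depth zero representations*, arXiv:2604.24713.

[I] L. Illusie, *Théorie de Brauer et caractéristique d'Euler–Poincaré (d'après P. Deligne)*, Astérisque 82–83 (1981).

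[J] Y. Jo, *Finite period vectors and Gauss sums*, arXiv:2307.02085.

[K1] N. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Ann. of Math. Studies 116 (1988).

[K2] N. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124 (1990).

[L] G. Lusztig, *Green functions and character sheaves*, Ann. of Math. 131 (1990).

[N] C. Nien, *A proof of the finite field analogue of Jacquet's conjecture*, Amer. J. Math. 136 (2014).

[NZ] C. Nien, L. Zhang, *Converse theorem meets Gauss sums*, with an appendix by Z. Yun, arXiv:1806.04850.

[S1] F. Shahidi, *Fourier transforms of intertwining operators and Plancherel measures for $GL(n)$*, Amer. J. Math. 106 (1984).

[S2] F. Shahidi, *A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups*, Ann. of Math. 132 (1990).

[S3] F. Shahidi, *Eisenstein Series and Automorphic $L$-Functions*, AMS Colloq. Publ. 58 (2010).

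[Sh] T. Shoji, *Character sheaves and almost characters of reductive groups, I and II*, Adv. Math. 111 (1995).

[SZ] D. Soudry, E. Zelingher, *On gamma factors for representations of finite general linear groups*, Essential Number Theory 2 (2023).

[Sp] T. A. Springer, *Linear Algebraic Groups*, 2nd ed., Birkhäuser (1998).

[Y] R. Ye, *Rankin–Selberg gamma factors of level zero representations of $GL_n$*, arXiv:1804.01664.

[YZ1] R. Ye, E. Zelingher, *Exterior square gamma factors for cuspidal representations of $GL_n$: finite field analogs and level-zero representations*, Israel J. Math. 240 (2020).

[YZ2] R. Ye, E. Zelingher, *Epsilon factors of representations of finite general linear groups*, arXiv:1903.10413.

[Z] E. Zelingher, *On values of the Bessel function for generic representations of finite general linear groups*, arXiv:2211.03678.
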